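\documentclass[10pt]{amsart}
\usepackage{amssymb,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\SSS}{\mathcal S^A}
\newcommand{\SSSS}{\mathcal S_{\mathrm s}^A}
\newcommand{\ZZ}{\mathcal Z^\omega}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}

\title{Quantum traces from cabled triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bonahon and Wong on the existence and uniqueness of the quantum trace homomorphism, in its general form with boundary, states and gluing. It rests on one formula. If a link is laid over $k_e$ parallel copies of each edge $e$ of an ideal triangulation, the Kauffman bracket of the resulting diagram is the quantum trace of the link evaluated at $Z_e=A^{k_e}$. The quantum trace therefore inherits its isotopy invariance from the bracket.
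\end{abstract}

\maketitle

Let $S$ be an oriented punctured surface with an ideal triangulation $\lambda$. The $\mathrm{SL}_2$ character variety of $S$ has two well-known quantizations. The Kauffman bracket skein algebra $\SSS(S)$ is built from framed links in $S\times[0,1]$. The quantum Teichm\"uller theory of Chekhov--Fock \cite{CF} and Kashaev \cite{Kash} leads instead to an algebra $\ZZ_\lambda$ of Laurent polynomials in skew-commuting variables $Z_e$, which quantize the square roots of the shear coordinates of the edges $e$ of $\lambda$. Bonahon and Wong \cite{BW} connected the two.

\begin{thm}[Bonahon--Wong]
\label{thm:Intro}
Suppose that $\partial S=\varnothing$ and $A=\omega^{-2}$. There is an algebra homomorphism $\Tr_S\colon \SSS(S)\to\ZZ_\lambda$ for which the coefficients of the image of a link are Laurent polynomials in $\omega$. When $\omega=1$, it sends each essential simple closed curve to its trace function, written in shear coordinates.
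\end{thm}

Their main result is the more precise Theorem~\ref{thm:Main} below, which allows $S$ to have boundary and characterizes $\Tr_S$ by its behavior under gluing. The purpose of this article is to give a simpler proof of that theorem. We also prove its companion, where $\Theta_{\lambda\lambda'}$ is Hiatt's coordinate change \cite{Hiatt} and where a superscript records the triangulation.

\begin{thm}[Bonahon--Wong]
\label{thm:Change}
For any two ideal triangulations $\lambda$, $\lambda'$ of $S$, one has $\Theta_{\lambda\lambda'}\circ\Tr_S^{\lambda'}=\Tr_S^\lambda$.
\end{thm}

The idea is easiest to state for a link $K$ without endpoints. Draw $k_e$ parallel copies of each edge $e$, and lay $K$ on top of them. Take the Kauffman bracket of this diagram, giving the value $0$ to a contractible arc and the value $1$ to every essential component. For large $k$ the result has the form $\sum_n a_nA^{k\cdot n}$, with coefficients $a_n$ that do not depend on $k$, and
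$$
\Tr_S(K)=\sum_n a_n Z^n ,
$$
where the monomials $Z^n$ are Weyl ordered. The bracket is an isotopy invariant and satisfies the skein relation, so the same holds for each $a_n$. Expanding the bracket near the edges produces the state sum of \cite{BW}.

Several proofs are already known. The original one \cite{BW} defines a state sum over triangles and biangles, and checks by computation that it is unchanged by five moves. The shortest that we know is due to L\^e \cite{Le1}, with a variant by Costantino and L\^e \cite{CL}. It adds boundary relations to the skein algebra, obtains a basis from the diamond lemma, constructs a splitting homomorphism, and defines the map for the triangle from a presentation with twelve generators. Another proof of L\^e \cite{Le2}, for links without endpoints, starts from Muller's embedding of a skein algebra in an Ore localization \cite{Mul}. It then passes from length coordinates to shear coordinates, after replacing interior punctures by boundary components. See \cite{KLS} for the relation with Gabella's construction by spectral networks. The argument below needs no basis theorem, presentation or localization, and no move relative to $\lambda$ has to be checked. The only invariance statement that it uses is Kauffman's \cite{Kau}.

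The closest earlier work is \cite{Mul, Le2}. It is Muller's idea to let arcs end at marked points, to set contractible arcs to zero, and to remove the crossings of a link with $\lambda$ by multiplying it by many edges. L\^e showed that this leads to the quantum trace. The relation between states and arcs ending at punctures comes from \cite{Le1, LY}. Our Lemma~\ref{lem:Cable} is a standard computation in Temperley--Lieb theory \cite{KL}, and the dependence of skein operators on exponentials of colors is familiar from \cite{MP, DS}. What we add is to use the cabled triangulation only as a test object for a scalar bracket, and to read off the quantum trace from the dependence on $k$. The cable is never inverted and its strands need not skew-commute, so that interior punctures and self-folded triangles require no separate treatment.

\section{The two algebras}

\subsection{Ideal triangulations}
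A surface $S$ is here the complement of finitely many punctures in a compact connected oriented surface $\bar S$, with at least one puncture on each component of $\partial\bar S$. It comes with an \emph{ideal triangulation} $\lambda$, a triangulation of $\bar S$ whose vertices are the punctures. The components of $\partial S$ are the \emph{boundary edges} of $\lambda$. Two sides of a triangle may be glued together. We fix $\omega\in\C-\{0\}$, set $A=\omega^{-2}$, and identify the signs $\pm$ with the numbers $\pm1$.

\subsection{The Chekhov--Fock square root algebra}
Number the sides of a triangle $T$ clockwise, by indices $i\in\Z/3$. The algebra of $T$ has generators $Z_i^{\pm1}$ and relations $Z_iZ_{i+1}=\omega^2Z_{i+1}Z_i$. The Weyl ordered monomials $Z^n=\omega^{n_1n_3-n_1n_2-n_2n_3}Z_1^{n_1}Z_2^{n_2}Z_3^{n_3}$ form a basis, and
\begin{equation}
\label{eq:Weyl}
Z^nZ^{n'}=\omega^{\sum_i(n_in'_{i+1}-n_{i+1}n'_i)}\,Z^{n+n'}.
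\end{equation}
A system $n=(n_e)$ of integer weights on the edges of $\lambda$ gives weights $n|_T$ to the sides of each triangle $T$, and we write $Z^n=\bigotimes_T Z^{n|_T}$. The system is \emph{balanced} if the three weights of every triangle have an even sum. The algebra $\ZZ_\lambda$ is the span of the balanced $Z^n$ in the tensor product of the algebras of the triangles.

\subsection{Links and skeins}
A \emph{link} in $S$ is a compact framed $1$--submanifold $K\subset S\times[0,1]$ with endpoints in $\partial S\times[0,1]$. At the endpoints the framing points vertically upwards, and endpoints above the same boundary edge have distinct elevations. Isotopies preserve these conditions. A \emph{state} is a map $s\colon\partial K\to\{+,-\}$. Diagrams are viewed from above and carry the vertical framing.

At a crossing, the \emph{left smoothing} is the one that makes a traveler on the upper strand turn left. This does not depend on the direction of travel. The algebra $\SSSS(S)$ is spanned by the isotopy classes of stated links, subject to
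\begin{equation}
\label{eq:Skein}
K=A\,K_{\mathrm{left}}+A^{-1}K_{\mathrm{right}},\qquad K\cup\bigcirc=(-A^2-A^{-2})\,K,
\end{equation}
where $\bigcirc$ is a small circle. The product $KK'$ is obtained by placing $K'$ above $K$. When $\partial S=\varnothing$ this is the algebra $\SSS(S)$.

\subsection{The main theorem}
We say that $K$ is \emph{generic at} an interior edge $e$ if it crosses $e\times[0,1]$ transversely, at distinct elevations, and with upward vertical framing. Cutting along $e$ then turns $K$ into a link in the cut surface. The following is \cite[Theorem~11]{BW}.

\begin{thm}
\label{thm:Main}
There is exactly one family of algebra homomorphisms
$$\Tr_S\colon\SSSS(S)\to\ZZ_\lambda,$$
indexed by the triangulated surfaces $(S,\lambda)$, with the following properties.
\begin{enumerate}
\item {\upshape(State Sum Property)} Let $K$ be generic at an interior edge $e$. If $e$ cuts $(S,K)$ into two pieces $(S_1,K_1)$ and $(S_2,K_2)$, then
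$$\Tr_S(K,s)=\sum\Tr_{S_1}(K_1,s_1)\otimes\Tr_{S_2}(K_2,s_2).$$
If the cut gives one piece $(S_1,K_1)$, then $\Tr_S(K,s)=\sum\Tr_{S_1}(K_1,s_1)$. Each sum is over the extensions of $s$ that give equal signs to the two copies of every cut point.

\item {\upshape(Elementary Cases)} Let $T$ be a triangle, and let the diagram of $K$ be one embedded arc whose endpoints have signs $\epsilon_1$, $\epsilon_2$.
\begin{enumerate}
\item Suppose that $\epsilon_1$ is on side $1$ and $\epsilon_2$ on side $2$. Then $\Tr_T(K,s)$ is $0$ if $(\epsilon_1,\epsilon_2)=(-,+)$, and is $\omega^{-\epsilon_1\epsilon_2}Z_1^{\epsilon_1}Z_2^{\epsilon_2}$ otherwise.
\item Suppose that both endpoints are on one side, and that the one marked $\epsilon_1$ is the higher of the two and is on the right for an observer in $T$ facing that side. Then $\Tr_T(K,s)$ is $0$ if $\epsilon_1=\epsilon_2$, is $-\omega^{-5}$ if $(\epsilon_1,\epsilon_2)=(+,-)$, and is $\omega^{-1}$ if $(\epsilon_1,\epsilon_2)=(-,+)$.
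\end{enumerate}
\end{enumerate}
\end{thm}

Existence is proved in \S\S\ref{sect:Bracket}--\ref{sect:StateSum}, and uniqueness in \S\ref{sect:Unique}.

\section{Tangles ending at the punctures}
\label{sect:Bracket}

\subsection{The bracket}
Remove from $S$ a small open neighborhood of each puncture. This leaves a compact surface $\Sigma$, in which each puncture has become a boundary circle or interval, called a \emph{rim}. Each edge is now an arc joining rims, and each triangle is a hexagon bounded by its three sides and three pieces of rim. Links in $S$ are kept away from the rims.

A \emph{tangle} is a link diagram $D$ in $\Sigma$ whose endpoints are distinct points of the rims. The endpoints may slide along the rims, but not past each other. An embedded arc is \emph{trivial} if it bounds a disk together with a piece of rim. No edge is trivial, since a monogon without interior puncture has no ideal triangulation.

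Define the number $\br D$ by smoothing all crossings according to \eqref{eq:Skein}, and by evaluating each resulting diagram as a product over its components. A closed curve bounding a disk counts for $-A^2-A^{-2}$, a trivial arc counts for $0$, and any other component counts for $1$.

The bracket satisfies both relations \eqref{eq:Skein}. Kauffman's proof of invariance under the framed Reidemeister moves uses nothing else (\cite{Kau}, \cite[Lemma~3.3]{Lick}). Hence $\br D$ depends only on the isotopy class of the framed tangle in $\Sigma\times[0,1]$ that $D$ represents. In particular:
\begin{enumerate}
\item[(V)] If $D$ contains a trivial arc that passes under every strand it meets, and whose disk contains no other endpoint of $D$, then $\br D=0$.
\end{enumerate}
Indeed, such an arc can be shrunk until it meets nothing, and it then appears in every smoothing.

\subsection{Turning the ends of a stated link}
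Given a tangle $D$ and a stated link $(K,s)$, we build a tangle $D*(K,s)$. Place $K$ above $D$. Attach a collar to $\Sigma$ along each boundary edge $e$, prolonging the rims. Let $x_0,x_1,\dots$ be the endpoints of $K$ above $e$, by increasing elevation. Extend $K$ horizontally from $x_j$, straight into the collar, to depth $j+1$. There, turn left if $s(x_j)=+$ and right if $s(x_j)=-$, and run parallel to $e$ until the rim is reached. Thus an end passes over the lower ends that lie in its way, and turns beyond all of them. See Figure~\ref{fig:Turn}.

\begin{figure}[htbp]
\begin{tikzpicture}[scale=.65,line width=.6pt]
\foreach \x in {0,6}{
 \draw[line width=2pt,gray] (\x-1.7,0)--(\x+1.7,0) (\x-1.7,2.4)--(\x+1.7,2.4);
 \draw[dashed,thin] (\x,0)--(\x,2.4);
 \draw (\x,1.6) .. controls (\x+1.5,1.6) and (\x+1.5,.8) .. (\x,.8);}
\draw[rounded corners] (0,1.6)--(-1.2,1.6)--(-1.2,2.4);
\draw[rounded corners] (0,.8)--(-.6,.8)--(-.6,0);
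\node at (.35,1.9) {$-$}; \node at (.35,.5) {$+$};
\draw[rounded corners] (6,1.6)--(4.8,1.6)--(4.8,0);
\draw[rounded corners] (6,.8)--(5.4,.8)--(5.4,1.43);
\draw (5.4,1.77)--(5.4,2.4);
\node at (6.35,1.9) {$+$}; \node at (6.35,.5) {$-$};
\end{tikzpicture}
\caption{Turning the ends of the arc of Case (2b). The edge is dashed, the collar is on its left, and the rims are gray.}
\label{fig:Turn}
\end{figure}

Because the ends stay at distinct elevations, an isotopy of $K$ induces an isotopy of $D*(K,s)$. So $\br{D*(K,s)}$ depends only on the class of $(K,s)$ in $\SSSS(S)$. Also, for stated links $K$ and $K'$, the definition gives
\begin{equation}
\label{eq:Action}
D*(KK')=(D*K)*K'.
\end{equation}

\subsection{Crossing a cable}

\begin{lem}
\label{lem:Cable}
Let a tangle $D$ contain a band of $k\geq1$ parallel arcs running from rim to rim. Suppose that the rest of $D$ meets the band in disjoint strands that go straight across it, over the $k$ arcs, and let $x$ be one of them. Form $D_+$ (resp.\ $D_-$) by cutting $x$ and letting each half turn left (resp.\ right) on reaching the band and follow it to the rim, with $k-1$ parallel arcs left between the two halves. The other strands pass over all of these. Then
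$$\br D=A^{k}\br{D_+}+A^{-k}\br{D_-}.$$
\end{lem}

\begin{figure}[htbp]
\begin{tikzpicture}[scale=.55,line width=.6pt]
\foreach \x in {0,6.5,13}{\draw[line width=2pt,gray] (\x-.3,0)--(\x+3.3,0) (\x-.3,2.4)--(\x+3.3,2.4);}
\foreach \x in {.9,1.5,2.1}{\draw (\x,0)--(\x,1.02) (\x,1.38)--(\x,2.4);}
\draw (-.3,1.2)--(3.3,1.2);
\node at (4.8,1.25) {$=\ A^{3}$};
\draw[rounded corners] (6.2,1.2)--(7.1,1.2)--(7.1,2.4);
\draw (7.7,0)--(7.7,2.4) (8.3,0)--(8.3,2.4);
\draw[rounded corners] (9.8,1.2)--(8.9,1.2)--(8.9,0);
\node at (11.3,1.25) {$+\ A^{-3}$};
\draw[rounded corners] (12.7,1.2)--(13.6,1.2)--(13.6,0);
\draw (14.2,0)--(14.2,2.4) (14.8,0)--(14.8,2.4);
\draw[rounded corners] (16.3,1.2)--(15.4,1.2)--(15.4,2.4);
\end{tikzpicture}
\caption{Lemma~\ref{lem:Cable} for $k=3$}
\end{figure}

\begin{proof}
Smooth the $k$ crossings on $x$. If two consecutive crossings are smoothed in opposite ways, the segment of $x$ between them joins two adjacent half-arcs that lead to the same end of the band, and the term vanishes by (V). The two remaining terms are $D_+$ and $D_-$.
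\end{proof}

\section{The quantum trace as a state sum}
\label{sect:StateSum}

\subsection{The definition}
Let $(K,s)$ be a stated link that is generic at every interior edge, as can be arranged by an isotopy. It is cut into links $K_T$ in the triangles $T$. A \emph{full state} $t$ extends $s$ by giving a sign to every point of $K$ above an edge, and so provides each $K_T$ with a state. If $x_0,x_1,\dots$ are the points of $K$ above the edge $e$, by increasing elevation, put
$$
n_e(t)=\sum_j t(x_j),\qquad \nu_e(t)=\sum_j j\,t(x_j).
$$
The weights $n(t)$ are balanced, since each $K_T$ has an even number of endpoints. Let $\nu(s)$ be the sum of the $\nu_e$ over the boundary edges.

For a stated link in a triangle $T$, we define
\begin{equation}
\label{eq:Triangle}
\Tr_T(K,s)=c(K,s)\,Z^{n(s)},\qquad\text{where}\quad c(K,s)=\omega^{\nu(s)}\br{\varnothing*(K,s)}.
\end{equation}
In general, we sum over the full states and define
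\begin{equation}
\label{eq:StateSum}
\Tr_S(K,s)=\sum_t\bigotimes_T\Tr_T(K_T,t)=\sum_t\Bigl(\prod_Tc(K_T,t)\Bigr)Z^{n(t)}\ \in\ZZ_\lambda.
\end{equation}
Each coefficient is a Laurent polynomial in $\omega$ with integer coefficients.

\subsection{The cabling formula}
Given integers $k_e\geq0$, let $\lambda^k$ be the tangle without crossings that consists of $k_e$ parallel copies of each edge $e$, boundary edges included. Write $k\cdot n=\sum_ek_en_e$.

\begin{prop}
\label{prop:Cabling}
Suppose that, for each interior edge $e$, the link $K$ has at most $k_e$ points above $e$. Then
$$
\omega^{\nu(s)}\br{\lambda^k*(K,s)}=\sum_t\Bigl(\prod_Tc(K_T,t)\Bigr)A^{k\cdot n(t)}.
$$
\end{prop}

\begin{proof}
Without changing the isotopy classes of the $K_T$, we may assume that near each edge the diagram of $K$ consists of disjoint strands perpendicular to that edge.

Let $e$ be an interior edge, crossed by the strands $x_0,x_1,\dots$ in order of increasing elevation. Apply Lemma~\ref{lem:Cable} to $x_0$ and the $k_e$ copies of $e$, then to $x_1$ and the $k_e-1$ remaining copies, and so on. We obtain a sum over the choices of signs $t(x_j)$, with coefficients
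$$
\prod_jA^{t(x_j)(k_e-j)}=A^{k_en_e(t)}\,\omega^{2\nu_e(t)}.
$$
On either side of $e$, the half of $x_j$ passes over the lower halves that lie in its way, and turns beyond all of them in the direction given by $t(x_j)$. This is the rule by which the ends of $(K_T,t)$ are turned.

Now let $e$ be a boundary edge with $k_e\geq1$. The lowest end passes over the $k_e$ copies of $e$ and then turns according to its sign $\epsilon$. Apply Lemma~\ref{lem:Cable} to it. In $D_{-\epsilon}$ its outer half becomes a trivial arc, and (V) applies. In $D_\epsilon$ its outer half becomes a copy of $e$, which brings the number of copies back to $k_e$. So, at the cost of a factor $A^{\epsilon k_e}$, this end now turns before reaching the cable. Treating the other ends in order gives the total factor $A^{k_en_e(s)}$.

Once all edges have been treated, the diagram indexed by $t$ is the disjoint union of the tangles $\varnothing*(K_T,t)$, each in its own hexagon, and of some copies of edges. A closed curve or an arc in a hexagon has the same value there as in $\Sigma$, because an arc joining two different rims of the hexagon is parallel to an edge. Therefore
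$$
\br{\lambda^k*(K,s)}=\sum_tA^{k\cdot n(t)}\prod_{e\text{ interior}}\omega^{2\nu_e(t)}\ \prod_T\br{\varnothing*(K_T,t)}.
$$
It remains to multiply by $\omega^{\nu(s)}$, and to note that each interior edge accounts for two sides of triangles and each boundary edge for one.
\end{proof}

\begin{prop}
\label{prop:Invariance}
Formula \eqref{eq:StateSum} defines a linear map $\SSSS(S)\to\ZZ_\lambda$, and these maps have the State Sum Property.
\end{prop}

\begin{proof}
Let $P_{K,s}(z)$ be the Laurent polynomial in commuting variables $z_e$ obtained from \eqref{eq:StateSum} by replacing each $Z^n$ with $\prod_e z_e^{n_e}$. It suffices to show that $P_{K,s}$ respects isotopies and the relations \eqref{eq:Skein}.

By Proposition~\ref{prop:Cabling}, the value of $P_{K,s}$ at the point $z_e=A^{k_e}$ is $\omega^{\nu(s)}\br{\lambda^k*(K,s)}$ for all large $k$. This number respects isotopies and \eqref{eq:Skein}, since the bracket does and $\nu(s)$ is unaffected. If $A$ is not a root of unity, these points fill a product of infinite sets, and a Laurent polynomial vanishing on such a product is zero. This proves the required identities for such $A$. They then hold for all $\omega$, because the coefficients are Laurent polynomials in $\omega$.

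The State Sum Property follows by grouping the terms of \eqref{eq:StateSum} according to the signs that $t$ takes above $e$.
\end{proof}

\subsection{The case of the triangle}

\begin{prop}
\label{prop:Product}
The map $\Tr_S$ is an algebra homomorphism.
\end{prop}

\begin{proof}
The empty link is sent to $1$. Since $(KK')_T=K_TK'_T$, and since a full state of $KK'$ is a pair of full states, we only need to consider stated links $K$, $K'$ in a triangle. Let $n$, $\nu$ and $n'$, $\nu'$ be the quantities attached to their states, and let $N_i$ be the number of endpoints of $K$ on side $i$.

The tangle $D=\varnothing*K$ has $\frac12(N_i-n_i)+\frac12(N_{i+1}+n_{i+1})$ endpoints on the rim between sides $i$ and $i+1$. Smooth its crossings and remove the closed curves. A term containing a trivial arc contributes $0$ to $\br D$, and also to $\br{D*K'}$ by (V) applied to an innermost such arc. Every other term is a multiple of $\lambda^k$, where $k_i+k_{i+1}$ is the above number of endpoints. This forces
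$$
2k_i=N_i+n_{i+1}-n_{i-1}.
$$
By \eqref{eq:Action} and Proposition~\ref{prop:Cabling} for the triangle, it follows that
$$
\br{\varnothing*(KK')}=\br{D*K'}=\br{\varnothing*K}\,A^{k\cdot n'}\br{\varnothing*K'}.
$$
(If some $k_i$ is negative, all terms contain a trivial arc and both sides vanish.) The quantity $\nu$ attached to $KK'$ is $\nu+\nu'+N\cdot n'$. Hence
$$
c(KK')=\omega^{(N-2k)\cdot n'}c(K)\,c(K')=\omega^{\sum_i(n_{i-1}-n_{i+1})n_i'}\,c(K)\,c(K').
$$
This is the power of $\omega$ in \eqref{eq:Weyl}, so that $\Tr_T(KK')=\Tr_T(K)\Tr_T(K')$.
\end{proof}

We now check the Elementary Cases from \eqref{eq:Triangle}. In Case (2a), $\nu=0$ and the turned arc has no crossing. It is trivial exactly when both ends go to the rim between sides $1$ and $2$, that is, when $(\epsilon_1,\epsilon_2)=(-,+)$. Otherwise $c=1$.

In Case (2b), $n=0$ and $\nu=\epsilon_1$. If $\epsilon_1=\epsilon_2$, both ends go to the same rim and the bracket is $0$. The other two possibilities are drawn in Figure~\ref{fig:Turn}. For $(-,+)$ the bracket is $1$, and $c=\omega^{-1}$. For $(+,-)$ it is $A(-A^2-A^{-2})+A^{-1}=-A^3$, and $c=-\omega A^3=-\omega^{-5}$.

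This proves the existence part of Theorem~\ref{thm:Main}.

\subsection{The classical case}
\label{subsect:Classical}
Orient an arc that joins two different sides of a triangle, and index rows and columns by the signs $+$, $-$ at its initial and terminal points. By (2a), its coefficients $c$ form the matrix
$$
L=\begin{pmatrix}1&1\\0&1\end{pmatrix}\qquad\text{or}\qquad R=\begin{pmatrix}1&0\\1&1\end{pmatrix},
$$
according to whether the corner that it cuts off is on its left or on its right.

\begin{proof}[Proof of Theorem~\ref{thm:Intro}]
Only the last assertion remains to be proved. Let $\omega=1$, and let $K$ be a simple closed curve that crosses the edges $e_1,\dots,e_p$ without backtracking. Reordering the elevations of the endpoints of $K_T$ modifies $\varnothing*(K_T,t)$ only by isotopies, by crossing changes, and by inserting a crossing between two adjacent ends next to a rim. None of these affects the bracket when $A=1$; for the last one, use (V) on one of the two smoothings. So $\Tr_T(K_T,t)$ is the product of the traces of the arcs of $K_T$. Then \eqref{eq:StateSum} is the trace of the matrix $\prod_{i=1}^p\mathrm{diag}(Z_{e_i},Z_{e_i}^{-1})M_i$, where $M_i$ is $L$ or $R$ according to the turn that follows $e_i$. This is the usual formula for the trace function in shear coordinates \cite{Fock}.
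\end{proof}

\section{Uniqueness of the quantum trace}
\label{sect:Unique}

A \emph{polygon} is a surface $S$ that is a disk with all its punctures on the boundary. The order of the elevations can prevent a link without crossings from being a product of arcs, even in a triangle. We get around this by giving each endpoint its own boundary edge.

\begin{lem}
\label{lem:Separate}
Let $K$ be a link in a polygon $P$. One can attach triangles to $P$ and extend $K$ across them, obtaining a link $K^+$ in a polygon $P^+$, in such a way that:
\begin{enumerate}
\item for each state $u$, the skein $(K^+,u)$ is a linear combination of products of stated embedded arcs, each joining two different sides of $P^+$;
\item there is an invertible matrix $(M_{su})$, with entries in the algebra of the attached triangles, such that
$$\Tr_{P^+}(K^+,u)=\sum_s\Tr_P(K,s)\otimes M_{su}$$
for every triangulation of $P$ and every family as in Theorem~{\upshape\ref{thm:Main}}.
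\end{enumerate}
\end{lem}

\begin{proof}
If a side carries $N\geq2$ endpoints, attach a triangle $T$ along it. Extend these ends across $T$ by horizontal arcs $a_1,\dots,a_N$, listed by increasing elevation, sending one to a free side of $T$ and the others to the other free side. The link in $T$ is the product $a_1\cdots a_N$. By (2a), the $2\times2$ matrix of the traces of $a_i$ is triangular, with monomials on the diagonal. The $2^N\times2^N$ matrix of the traces of $a_1\cdots a_N$ is therefore triangular for a suitable lexicographic order, with invertible diagonal entries, and so is invertible. Repeat until every side carries at most one endpoint. The State Sum Property gives (2).

For (1), smooth the crossings of $K^+$ and remove the closed curves. What is left consists of disjoint arcs. These can be moved to different elevations, since no two endpoints share a side.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:Main}]
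Consider two families with the stated properties. An embedded arc joining different sides of a polygon is isotopic to a horizontal one that meets each triangle in at most one arc, of type (2a). By the State Sum Property, the two families agree on such arcs. By Lemma~\ref{lem:Separate}, they then agree on $K^+$, and consequently on $K$, for every link $K$ in a triangle. Applying the State Sum Property at all interior edges shows that they agree on every surface.
\end{proof}

\begin{rem}
In \cite{BW} only the first relation of \eqref{eq:Skein} is imposed. This makes no difference to Theorem~\ref{thm:Main}. Existence passes to the larger algebra by composing with the quotient map. As for uniqueness, expanding a second Reidemeister move shows that the first relation implies the second whenever $K$ is non-empty. Taking for $K$ an arc with invertible trace, we see that any family sends the small circle in a triangle to $-A^2-A^{-2}$. This is all that the above argument requires.
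\end{rem}

\section{Invariance under changes of ideal triangulations}

Any two ideal triangulations are joined by a sequence of diagonal exchanges \cite{Hat}, and $\Theta_{\lambda\lambda'}$ is the composition of the corresponding coordinate changes \cite{Hiatt}. So let $\lambda$ and $\lambda'$ differ by an exchange in a square $Q$. Denote its sides by $a$, $b$, $c$, $d$ in clockwise order; they may be glued to each other in $S$. The diagonal $e$ of $\lambda$ joins the corner $ab$ to the corner $cd$, and $e'$ is the diagonal of $\lambda'$. We also write $e$ for the weight system equal to $1$ on $e$ and to $0$ elsewhere, and we set $X_e=Z^{2e}$ and $q=\omega^4$.

For balanced weights $n$ on $\lambda'$, let $m=\frac12(n_a-n_b+n_c-n_d)$. Let $\mu(n)$ be the weights on $\lambda$ that give $e$ the weight $n_b+n_d-n_{e'}$ and agree with $n$ on the other edges. The coordinate change is the homomorphism from $\ZZ_{\lambda'}$ to the fraction algebra of $\ZZ_\lambda$ given by
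\begin{equation}
\label{eq:Theta}
\Theta_{\lambda\lambda'}(Z^n)=F_m(X_e)\,Z^{\mu(n)},
\end{equation}
where $F_0=1$ and $F_m(X)=(1+q^{2m-1}X)F_{m-1}(X)$ for all $m\in\Z$. This is the definition of \cite[\S6]{Hiatt} in closed form: it is multiplicative, restricts to the Chekhov--Fock coordinate change on even monomials, and takes the values prescribed there on the six blocks.

\begin{proof}[Proof of Theorem~\ref{thm:Change}]
Formula \eqref{eq:Theta} acts only on the tensor factors belonging to $Q$. By the State Sum Property, the identity for a link in $S$ thus follows from the identity for its part above $Q$, and we may take $S=Q$. Lemma~\ref{lem:Separate} reduces the problem to embedded arcs in a larger polygon $Q^+$. Such an arc can be made to cross $Q$ at most once. We are left with an embedded arc joining two different sides of $Q$, with signs $\epsilon$, $\epsilon'$ at its initial and terminal points.

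For this arc $|m|\leq1$, and the monomials of each trace differ only in the weight of the diagonal. Record the traces for $\lambda$ and $\lambda'$ by Laurent polynomials $p(z)$ and $p'(z)$, in which $z^j$ stands for the Weyl ordered monomial with diagonal weight $j$. By \eqref{eq:Weyl}, the monomials for $\lambda$ satisfy
$$
(1+q^mX_e)\,Z^n=Z^n+Z^{n+2e}.
$$
Since $F_1=1+qX$ and $F_{-1}=(1+q^{-1}X)^{-1}$, the identity to be proved is the commutative one
\begin{equation}
\label{eq:Flip}
p(z)=(1+z^2)^m\,z^{n_b+n_d}\,p'(z^{-1}).
\end{equation}
Up to a half-turn of $Q$ there are four arcs. With $H=\mathrm{diag}(z,z^{-1})$ and the matrices $L$, $R$ of \S\ref{subsect:Classical}, the polynomials $p$ and $p'$ are the $(\epsilon,\epsilon')$ entries of the following matrices.
$$
\begin{array}{c|cccc}
\text{arc}&2m&n_b+n_d&p&p'\\ \hline
a\to b&\epsilon-\epsilon'&\epsilon'&LHL&L\\
a\to d&\epsilon-\epsilon'&\epsilon'&R&RHR\\
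a\to c&\epsilon+\epsilon'&0&LHR&RHL\\
b\to d&-\epsilon-\epsilon'&\epsilon+\epsilon'&RHL&LHR
\end{array}
$$
Here $RHR$ is the transpose of $LHL$ and, with $w=z+z^{-1}$,
$$
LHL=\begin{pmatrix}z&w\\0&z^{-1}\end{pmatrix},\quad
LHR=\begin{pmatrix}w&z^{-1}\\z^{-1}&z^{-1}\end{pmatrix},\quad
RHL=\begin{pmatrix}z&z\\z&w\end{pmatrix}.
$$
In each entry, \eqref{eq:Flip} is either an equality of monomials (or of zeros) or the relation $1+z^2=zw$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BW} F. Bonahon, H. Wong, \emph{Quantum traces for representations of surface groups in $\mathrm{SL}_2(\mathbb C)$}, Geom. Topol. \textbf{15} (2011), 1569--1615.

\bibitem{CF} L. O. Chekhov, V. V. Fock, \emph{A quantum Teichm\"uller space}, Theoret. and Math. Phys. \textbf{120} (1999), 1245--1259.

\bibitem{CL} F. Costantino, T. T. Q. L\^e, \emph{Stated skein algebras of surfaces}, J. Eur. Math. Soc. \textbf{24} (2022), 4063--4142.

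\bibitem{DS} R. Detcherry, R. Santharoubane, \emph{An embedding of skein algebras of surfaces into localized quantum tori from Dehn--Thurston coordinates}, Geom. Topol. \textbf{29} (2025).

\bibitem{Fock} V. V. Fock, \emph{Dual Teichm\"uller spaces}, arXiv:dg-ga/9702018.

\bibitem{Hat} A. Hatcher, \emph{On triangulations of surfaces}, Topology Appl. \textbf{40} (1991), 189--194.

\bibitem{Hiatt} C. Hiatt, \emph{Quantum traces in quantum Teichm\"uller theory}, Algebr. Geom. Topol. \textbf{10} (2010), 1245--1283.

\bibitem{Kash} R. M. Kashaev, \emph{Quantization of Teichm\"uller spaces and the quantum dilogarithm}, Lett. Math. Phys. \textbf{43} (1998), 105--115.

\bibitem{Kau} L. H. Kauffman, \emph{State models and the Jones polynomial}, Topology \textbf{26} (1987), 395--407.

\bibitem{KL} L. H. Kauffman, S. L. Lins, \emph{Temperley--Lieb recoupling theory and invariants of $3$--manifolds}, Ann. of Math. Studies 134, Princeton University Press, 1994.

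\bibitem{KLS} H. K. Kim, T. T. Q. L\^e, M. Son, \emph{$\mathrm{SL}_2$ quantum trace in quantum Teichm\"uller theory via writhe}, Algebr. Geom. Topol. \textbf{23} (2023), 339--418.

\bibitem{Le1} T. T. Q. L\^e, \emph{Triangular decomposition of skein algebras}, Quantum Topol. \textbf{9} (2018), 591--632.

\bibitem{Le2} T. T. Q. L\^e, \emph{Quantum Teichm\"uller spaces and quantum trace map}, J. Inst. Math. Jussieu \textbf{18} (2019), 249--291.

\bibitem{LY} T. T. Q. L\^e, T. Yu, \emph{Quantum traces and embeddings of stated skein algebras into quantum tori}, Selecta Math. \textbf{28} (2022), arXiv:2012.15272.

\bibitem{Lick} W. B. R. Lickorish, \emph{An introduction to knot theory}, Graduate Texts in Math. 175, Springer, 1997.

\bibitem{MP} J. March\'e, T. Paul, \emph{Toeplitz operators in TQFT via skein theory}, Trans. Amer. Math. Soc. \textbf{367} (2015), 3669--3704.

\bibitem{Mul} G. Muller, \emph{Skein and cluster algebras of marked surfaces}, Quantum Topol. \textbf{7} (2016), 435--503.

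\end{thebibliography}

\end{document}
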